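# An elementary proof of Olbrich's theorem on the $L^2$-invariants of locally symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Olbrich's theorem on the $L^2$-Betti numbers, Novikov–Shubin invariants and $L^2$-torsion of compact locally symmetric spaces of noncompact type. Transferring the heat equation to the complexified group turns the heat traces into Gaussian integrals. One generating identity then gives everything except the nonvanishing of the torsion, which follows from the log-convexity of $\sinh x/x$. The proof uses no infinite-dimensional representation theory, no hypoelliptic Laplacian and no classification.

## 1. Introduction

### The theorem

Let $G$ be a connected linear semisimple Lie group without compact factors, and let $K$ be a maximal compact subgroup. Give $X=G/K$ any $G$-invariant metric. Let $Y=\Gamma\backslash X$, where $\Gamma\subset G$ is discrete, torsion-free and cocompact. Let $X^d$ be the compact dual of $X$, with the dual metric. Put
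$$n=\dim X,\qquad m=\operatorname{rk}_{\mathbb C}G-\operatorname{rk}_{\mathbb C}K,\qquad q=\frac{n-m}{2}.$$

We follow the conventions of [O]; see [Lü] for background. Let $\Delta_p$ be the Laplacian on square-integrable $p$-forms on $X$, and let $\Delta_p^c$ be its restriction to $(\ker d)^\perp$. The local heat traces
$$u_p(t)=\operatorname{tr}e^{-t\Delta_p}(x,x),\qquad v_p(t)=\operatorname{tr}e^{-t\Delta_p^c}(x,x)$$
do not depend on $x$. With $b_p=\lim_{t\to\infty}u_p(t)$, the Hodge decomposition gives
$$u_p=b_p+v_p+v_{p-1},\qquad v_{-1}=v_n=0. \tag{1}$$
The invariants are defined as follows.

* The $L^2$-Betti numbers are $b_p^{(2)}(Y)=\operatorname{vol}(Y)\,b_p$.
* The Novikov–Shubin invariant $\alpha_p(Y)$ is $\infty^+$ if $0\notin\operatorname{spec}\Delta_p^c$. This holds exactly when $v_p$ decays exponentially, since $v_p$ is the Laplace transform of a positive measure with support $\operatorname{spec}\Delta_p^c$. Otherwise $\alpha_p(Y)=\sup\{\beta: v_p(t)=O(t^{-\beta/2})\text{ as }t\to\infty\}$.
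* If all $\alpha_p(Y)$ are positive, the $L^2$-torsion is $\rho^{(2)}(Y)=-\frac12\operatorname{vol}(Y)\operatorname{Reg}\big(\sum_p(-1)^pv_p\big)$, where
$$\operatorname{Reg}(v)=\frac{d}{ds}\Big|_{s=0}\Big(\frac1{\Gamma(s)}\int_0^1v(t)\,t^{s-1}dt\Big)+\int_1^\infty v(t)\,\frac{dt}t$$
and the first integral is continued meromorphically.

**Theorem** (Olbrich [O, Theorem 1.1]).

**(a)** *$b_p^{(2)}(Y)\neq0$ if and only if $m=0$ and $p=n/2$. For even $n$,*
$$b^{(2)}_{n/2}(Y)=(-1)^{n/2}\chi(Y)=\frac{\operatorname{vol}(Y)}{\operatorname{vol}(X^d)}\,\chi(X^d).$$

**(b)** *$\alpha_p(Y)\ne\infty^+$ if and only if $m>0$ and $\frac{n-m}2\le p\le\frac{n+m}2-1$. In this range $\alpha_p(Y)=m$.*

**(c)** *$\rho^{(2)}(Y)\ne0$ if and only if $m=1$. In that case its sign is $(-1)^{(n-1)/2}$.*

### Previous proofs

Part (a) goes back to Borel [Bo]. Part (b) builds on work of Lott [Lo], and a slightly weaker form was obtained independently by Lohoué and Mehdi [LM]. The vanishing in (c) comes from an identity of Moscovici and Stanton [MS]. For hyperbolic spaces, the nonvanishing is due to Lott [Lo] and Mathai [Ma] in low dimensions and to Hess and Schick [HS] in general.

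Olbrich's proof uses Harish-Chandra's Plancherel theorem with its explicit densities, the theory of the discrete series, and the $(\mathfrak g,K)$-cohomology computations of [BW]. For (c) it also uses the classification of simple groups with $m=1$, the theorem of [HS], and a separate computation for $SL_3(\mathbb R)$. Bergeron and Venkatesh [BV] and Müller and Pfaff [MP] extend the torsion computation to local systems by the same method. On the positivity of the resulting constant, the introduction of [BV] says: "We do not see a simple way to check this; we compute each case."

Shen, Song and Tang [SST] obtain large-time heat asymptotics for all homogeneous bundles, and from them Novikov–Shubin invariants, without the Plancherel theorem. They start from Bismut's orbital integral formula [Bi, Theorem 6.1.1], whose proof by the hypoelliptic Laplacian occupies a monograph.

### What is new

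The theorem is Olbrich's. The contribution here is the proof, which has three parts.

1. **A short proof of the heat trace formula (§3).** The formula is the case of Bismut's theorem belonging to the identity element. I prove it directly, by a matrix-valued form of Flensted-Jensen's reduction to the complex group [FJ], where scalar heat kernels are already treated. I do not know of this derivation in the literature.
2. **One generating identity (§4).** It gives (a), (b) and the vanishing in (c) together. As in [SST], Laplace's method is applied chamber by chamber. Because we never decompose into $K$-types, only an interior maximum has to be evaluated.
3. **A monotonicity formula (§5).** It expresses $(-1)^q\rho^{(2)}(Y)$, for $m=1$, as the integral of a positive function. To my knowledge this formula is new, and it gives the first proof of the nonvanishing that avoids the classification.

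We use only classical tools: Kuga's lemma, Weyl's denominator and integration formulas, basic geometry of symmetric spaces, elliptic estimates and the maximum principle. As in [O], the equalities in (a) come from the $L^2$-index theorem and Hirzebruch proportionality. The supplementary Propositions 1.2–1.4 of [O] are neither used nor reproved.

## 2. Notation

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition and $\theta$ the Cartan involution. The metric on $\mathfrak p$ extends to an invariant form $B$ on $\mathfrak g$ that is a positive multiple of the Killing form on each simple ideal. Extend $B$ complex bilinearly. It is positive definite on
$$\mathfrak s=i\mathfrak k\oplus\mathfrak p .$$
For a subspace $\mathfrak v\subset\mathfrak s$ we write $\nabla_{\mathfrak v}$, $\operatorname{div}_{\mathfrak v}$ and $\nabla^2_{\mathfrak v}$ for the Euclidean gradient, divergence and Laplacian in the directions of $\mathfrak v$.

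Let $\mathfrak t\subset i\mathfrak k$ be a maximal abelian subspace, and let $\mathfrak a$ be its centralizer in $\mathfrak p$. Put $\mathfrak h=\mathfrak t\oplus\mathfrak a$. Then $\mathfrak h_{\mathbb C}$, the centralizer of $\mathfrak t$ in $\mathfrak g_{\mathbb C}$, is a Cartan subalgebra [Kn, Proposition 6.60]. So $\dim\mathfrak a=m$, the roots are real on $\mathfrak h$, and no root vanishes on $\mathfrak t$. We identify $\mathfrak h^*$ with $\mathfrak h$.

A *chamber* is a component of the complement in $\mathfrak t$ of the root hyperplanes. A chamber $\mathcal C$ determines a system $R^+$ of positive roots, with half-sum $\rho=\rho_{\mathcal C}$. Since $\theta$ is $1$ on $\mathfrak t$ and $-1$ on $\mathfrak a$, it preserves $R^+$, and so $\rho\in\mathfrak t$. As $\langle\alpha,\rho\rangle>0$ for all $\alpha\in R^+$, we get
$$\rho_{\mathcal C}\in\mathcal C. \tag{2}$$

Put $r=\dim\mathfrak t$, $N=|R^+|$ and $\ell=\dim G=r+m+2N$. On $\mathfrak h$ define
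$$\varpi=\prod_{\alpha\in R^+}\alpha,\qquad D=\prod_{\alpha\in R^+}2\sinh\frac\alpha2,\qquad j=\frac D\varpi\ \ge 1 .$$
The functions $j$, $\varpi^2$, $\varpi D$ and the number $|\rho|$ do not depend on the chamber. Weyl's denominator formula $D=\sum_w\det(w)e^{w\rho}$ gives the first of the equations
$$\nabla_{\mathfrak h}^2D=|\rho|^2D,\qquad \nabla^2_{\mathfrak h}\varpi=0. \tag{3}$$
The second is the lowest-order Taylor term of the first.

Define $\varpi_K,D_K,j_K$ on $\mathfrak t$ in the same way from the roots of $\mathfrak k_{\mathbb C}$. Let $\pm\beta_1,\dots,\pm\beta_q$ be the nonzero weights of $\mathfrak t$ on $\mathfrak p_{\mathbb C}$. Up to signs, and counted with multiplicity, the restrictions of $R^+$ to $\mathfrak t$ are the positive roots of $\mathfrak k_{\mathbb C}$ together with $\beta_1,\dots,\beta_q$. Hence, on $\mathfrak t$,
$$D^2=D_K^2\,\sigma_1\cdots\sigma_q,\qquad\text{where }\ \sigma_i=4\sinh^2(\beta_i/2). \tag{4}$$

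Let $G_{\mathbb C}$ be the complexification of $G$, let $U$ be its compact form with Lie algebra $i\mathfrak s$, and let $K_{\mathbb C}=\exp(i\mathfrak k)K$. We extend $j$ to a $U$-invariant function on $\mathfrak s$, and $j_K$ to a $K$-invariant function on $i\mathfrak k$.

## 3. The heat trace as a Gaussian integral

Let $\tau=\tau_p$ be the holomorphic representation of $K_{\mathbb C}$ on $E=\Lambda^p\mathfrak p_{\mathbb C}^*$.

**Proposition 1.** *For $t>0$,*
$$u_p(t)=(4\pi t)^{-\ell/2}e^{-t|\rho|^2}\int_{i\mathfrak k}e^{-|A|^2/4t}\,\frac{j_K(A)^2}{j(A)}\,\operatorname{tr}\tau(e^A)\,dA .$$

The idea is to move the heat equation from $G$ to another real slice $Z$ of $G_{\mathbb C}$, on which the heat kernel is elementary.

### Step 1. The space $Z$ and its heat kernel

Let $g\mapsto g^*$ be the antiholomorphic anti-involution of $G_{\mathbb C}$ that equals inversion on $U$. Put
$$Z=\exp\mathfrak s=\{gg^*:g\in G_{\mathbb C}\}\cong G_{\mathbb C}/U .$$
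The tangent spaces of $G$ and of $Z$ are real forms of those of $G_{\mathbb C}$.

The form $B$ defines a bi-invariant holomorphic metric on $G_{\mathbb C}$. On $G$ it restricts to a pseudo-Riemannian metric, whose Laplace–Beltrami operator $\operatorname{div}\operatorname{grad}$ is the Casimir operator $\Omega$. On $Z$ it restricts to a Riemannian metric invariant under $z\mapsto gzg^*$, which makes $Z$ a symmetric space of noncompact type. Let $L$ be the Laplace–Beltrami operator of $Z$, and write $|z|=\operatorname{dist}(1,z)$. Thus $|e^A|=|A|$.

The differential of $\exp$ at $A\in\mathfrak s$, translated back to $1$ by $z\mapsto e^{-A/2}ze^{-A/2}$, is $\sinh(\frac12\operatorname{ad}A)/(\frac12\operatorname{ad}A)$. So the volume element of $Z$ is $j(A)^2dA$. Likewise the volume element of the submanifold $S=\exp(i\mathfrak k)$ is $j_K(A)^2dA$.

On $U$-invariant functions, $L$ and $\nabla^2_{\mathfrak s}$ act through their radial parts on $\mathfrak h$, which are $D^{-2}\operatorname{div}_{\mathfrak h}D^2\nabla_{\mathfrak h}$ and $\varpi^{-2}\operatorname{div}_{\mathfrak h}\varpi^2\nabla_{\mathfrak h}$ [He, Chapter II, §3]. By (3), these equal $D^{-1}(\nabla^2_{\mathfrak h}-|\rho|^2)D$ and $\varpi^{-1}\nabla_{\mathfrak h}^2\,\varpi$, read as compositions of operators. Hence $LF=j^{-1}(\nabla_{\mathfrak s}^2-|\rho|^2)(jF)$ for $U$-invariant $F$. It follows that
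$$h_t(e^A)=(4\pi t)^{-\ell/2}\,e^{-t|\rho|^2-|A|^2/4t}\,j(A)^{-1} \tag{5}$$
satisfies $\partial_th_t=Lh_t$ and tends to $\delta_1$ as $t\to0$. This is Gangolli's formula for the heat kernel of $Z$ [Ga].

Suppose $F_t$ is a smooth solution of $\partial_tF_t=LF_t$ on $[0,T]\times Z$ with $|F_t(z)|\le Ce^{C|z|}$. Then
$$F_t(1)=\int_Zh_t(z)F_0(z)\,dz\qquad(0<t\le T). \tag{6}$$
Indeed, convolving $F_0$ with (5) gives a solution with the same initial value and the same exponential growth rate. The difference of the two solutions vanishes by the maximum principle. To see this, compare its real and imaginary parts with $\pm\varepsilon e^{bt}\cosh(a|z|)$, where $a>C$ and $b$ is so large that $L\cosh(a|z|)\le b\cosh(a|z|)$. Such a $b$ exists because $L|z|\le(\ell-1)/|z|+\text{const}$.

### Step 2. Transfer from $G$ to $Z$

The submanifold $S=\{kk^*:k\in K_{\mathbb C}\}$ is closed, connected and totally geodesic, with normal space $\mathfrak p$ at $1$. Since $Z$ is complete, simply connected and nonpositively curved, the normal exponential map of $S$ is a diffeomorphism, and the nearest-point projection to $S$ does not increase distances [BO, §3]. Explicitly,
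$$\Psi:i\mathfrak k\times\mathfrak p\to Z,\qquad\Psi(A,P)=e^{A/2}e^Pe^{A/2},$$
is a diffeomorphism, and
$$|\Psi(A,P)|\ge|A|. \tag{7}$$
The group $K_{\mathbb C}$ acts isometrically on $Z$ and transitively on $S$. So the Jacobian of the normal exponential map depends only on $P$, and
$$dz=J(P)\,j_K(A)^2\,dA\,dP,\qquad J\text{ smooth},\quad J(0)=1. \tag{8}$$

Call a smooth map $f:G\to\operatorname{End}E$ *spherical* if $f(kgk')=\tau(k)f(g)\tau(k')$ for all $k,k'\in K$. Then $\Omega f$ is also spherical. For spherical $f$, define $\tilde f:Z\to\operatorname{End}E$ by
$$\tilde f(\Psi(A,P))=\tau(e^{A/2})\,f(e^P)\,\tau(e^{A/2}).$$
Writing $k\in K_{\mathbb C}$ as $e^{A/2}k_0$ with $k_0\in K$, we see that $\tilde f(ke^Pk^*)=\tau(k)f(e^P)\tau(k^*)$. Therefore
$$\tilde f(kzk^*)=\tau(k)\,\tilde f(z)\,\tau(k^*)\qquad(k\in K_{\mathbb C},\ z\in Z). \tag{9}$$

**Lemma 2.** *For spherical $f$ we have $L\tilde f=\widetilde{\Omega f}$, where $L$ and $\Omega$ act entrywise.*

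*Proof.* Since $L$ commutes with isometries, both sides obey the transformation law (9). So it suffices to compare them at a point $e^{P_0}$ with $P_0\in\mathfrak p$.

The formula for $\Psi$ defines a holomorphic map $\mathfrak k_{\mathbb C}\times\mathfrak p_{\mathbb C}\to G_{\mathbb C}$. Its differential at $(0,P_0)$ is the complexification of the isomorphism $i\mathfrak k\times\mathfrak p\to T_{e^{P_0}}Z$. So $\Psi$ is a holomorphic chart near this point. In this chart, $Z$ is the slice $i\mathfrak k\times\mathfrak p$ and $G$ is the slice $\mathfrak k\times\mathfrak p$.

Let $\mathcal L$ be the Laplace–Beltrami operator of the holomorphic metric in this chart. It is given by the same coordinate formula as a real Laplace–Beltrami operator. It therefore restricts to $L$ on the first slice and to $\Omega$ on the second.

The function
$$w(A,P)=\tau(e^{A/2})f(e^P)\tau(e^{A/2}),\qquad A\in\mathfrak k_{\mathbb C},\ P\in\mathfrak p,$$
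is smooth, and holomorphic in $A$. So $\mathcal Lw(0,P_0)$ is defined and can be computed on either slice. On the first slice $w=\tilde f$ by definition. On the second $w=f$, because $f$ is spherical. Hence $L\tilde f(e^{P_0})=\mathcal Lw(0,P_0)=\Omega f(e^{P_0})$. ∎

### Step 3. Proof of Proposition 1

Identify $X$ with $K\backslash G$ by inversion. Then $p$-forms are maps $\omega:G\to E$ with $\omega(kg)=\tau(k)\omega(g)$, and Kuga's lemma says that $\Delta_p=-\Omega$ [BW, Chapter II, §2].

Let $\varphi\in C_c^\infty(\mathfrak p)$ be radial and nonnegative, with integral $1$. The function $f_0(ke^P)=\varphi(P)\tau(k)$ is spherical, and its columns are compactly supported $p$-forms. Apply $e^{-t\Delta_p}$ to each column to obtain $f_t$.

The heat operator commutes with right translations, so $f_t$ is spherical. For every $\nu\ge0$ we have $\|\Delta_p^\nu f_t\|_{L^2}\le\|\Delta_p^\nu f_0\|_{L^2}$. The local elliptic estimates have the same constants at every point of $X$, so $f_t$ is smooth and bounded on $[0,\infty)\times G$.

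By Lemma 2, $\partial_t\tilde f_t=L\tilde f_t$. By (7), $|\tilde f_t(z)|\le Ce^{C|z|}$. Also $\tilde f_0(\Psi(A,P))=\varphi(P)\tau(e^A)$. So (6) and (8) give
$$\operatorname{tr}f_t(1)=\operatorname{tr}\tilde f_t(1)=\int_{\mathfrak p}\varphi(P)J(P)\int_{i\mathfrak k}h_t(\Psi(A,P))\,\operatorname{tr}\tau(e^A)\,j_K(A)^2\,dA\,dP .$$
By (5) and (7), $h_t(\Psi(A,P))\le(4\pi t)^{-\ell/2}e^{-|A|^2/4t}$. Hence the inner integral is continuous in $P$, by dominated convergence.

Now let the support of $\varphi$ shrink to $0$. Then $f_0$ tends to $\mathrm{id}_E$ times the Dirac mass at the base point of $X$, so the left side tends to $u_p(t)$. The right side tends to the inner integral at $P=0$, which is the stated formula. ∎

## 4. Parts (a) and (b), and the vanishing in (c)

Weyl's integration formula states that $\int_{i\mathfrak k}\phi=c\int_{\mathfrak t}\phi\,\varpi_K^2$ for $K$-invariant $\phi$, with a constant $c>0$. Define a positive measure on $\mathfrak t$ by
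$$d\mu_t=c\,(4\pi t)^{-\ell/2}\,e^{-t|\rho|^2-|H|^2/4t}\,\varpi(H)D(H)\,dH .$$
By (4), $\varpi_K^2j_K^2/j=\varpi D/(\sigma_1\cdots\sigma_q)$. For $H\in\mathfrak t$ and an indeterminate $y$,
$$\sum_py^p\operatorname{tr}\tau_p(e^H)=(1+y)^m\prod_{i=1}^q(1+ye^{\beta_i})(1+ye^{-\beta_i})=(1+y)^m\prod_{i=1}^q\big(y\sigma_i+(1+y)^2\big).$$
Proposition 1 therefore becomes the generating identity
$$\sum_py^pu_p(t)=\sum_{k=0}^qM_k(t)\,y^{q-k}(1+y)^{m+2k},\qquad M_k(t)=\sum_{|I|=k}\int_{\mathfrak t}\frac{d\mu_t}{\prod_{i\in I}\sigma_i}, \tag{10}$$
where $I$ runs over subsets of $\{1,\dots,q\}$. In particular, $M_0(t)$ is the total mass of $\mu_t$.

**Lemma 3.** *As $t\to\infty$, the function $t^{m/2}M_0(t)$ has a finite positive limit, and $M_k(t)$ decays exponentially for $k\ge1$.*

*Proof.* Fix a chamber $\mathcal C$, with its $R^+$ and $\rho$. On $\mathcal C$ we have $D=e^{\rho}\prod(1-e^{-\alpha})$. Completing the square gives
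$$\mu_t(\mathcal C)=c\,(4\pi t)^{-\ell/2}\int_{\mathcal C}e^{-|H-2t\rho|^2/4t}\prod_{\alpha\in R^+}\alpha(H)\big(1-e^{-\alpha(H)}\big)\,dH .$$
Substitute $H=2t\rho+\sqrt t\,W$. By (2), for fixed $W$ the point $H$ lies in $\mathcal C$ once $t$ is large, and every $\alpha(H)$ tends to $\infty$. For $t\ge1$, the integrand divided by $t^N$ is at most $C(1+|W|)^Ne^{-|W|^2/4}$. Since $\ell=r+m+2N$, dominated convergence gives
$$t^{m/2}\mu_t(\mathcal C)\longrightarrow c\,(4\pi)^{(r-\ell)/2}\,\varpi(2\rho)>0 .$$
Summing over the chambers proves the first claim.

For the second, let $I\ne\emptyset$ and fix $i\in I$. The function $\varpi D$ is the product of the factors $2\alpha\sinh(\alpha/2)\le(1+|\alpha|)e^{|\alpha|/2}$. Division by $\sigma_i$ replaces the factor belonging to $\beta_i$ by $\beta_i/(2\sinh(\beta_i/2))\le1$, and likewise for the other indices in $I$. So
$$\frac{\varpi D}{\prod_{i'\in I}\sigma_{i'}}\le C(1+|H|)^Ne^{\psi(H)},\qquad\psi=\frac12\sum_{\alpha\in R^+}|\alpha|-\frac12|\beta_i| .$$
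For $H\ne0$ in the closure of a chamber $\mathcal C$,
$$\psi(H)=\langle\rho_{\mathcal C},H\rangle-\tfrac12|\beta_i(H)|<|\rho|\,|H| .$$
The inequality is strict because equality in Cauchy–Schwarz forces $H$ to be a positive multiple of $\rho_{\mathcal C}$, and then $\beta_i(H)\neq0$ by (2). By compactness of the unit sphere, $\psi(H)\le a|H|$ on $\mathfrak t$ for some $0\le a<|\rho|$. Finally,
$$a|H|-\frac{|H|^2}{4t}=ta^2-\frac{(|H|-2ta)^2}{4t}.$$
So for $t\ge1$ the term indexed by $I$ is at most a polynomial in $t$ times $e^{-t(|\rho|^2-a^2)}$. ∎

**Proof of (a).** Let $t\to\infty$ in (10). If $m>0$, all $b_p$ vanish. If $m=0$, then $b_q=\lim M_0>0$ with $q=n/2$, and all other $b_p$ vanish.

For even $n$, the first equality in (a) now follows from Atiyah's formula $\sum(-1)^pb_p^{(2)}(Y)=\chi(Y)$ [A]. The second is Hirzebruch proportionality: the curvature tensors of $X$ and $X^d$ are opposite, so their constant Gauss–Bonnet integrands differ by the factor $(-1)^{n/2}$. ∎

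**Proof of (b).** By (1),
$$\sum_p y^p(u_p-b_p)=(1+y)\sum_p y^pv_p .$$
If $m=0$, setting $y=-1$ here and in (10) shows that $M_0(t)=b_q$ for all $t$. So for every $m$, division by $1+y$ gives
$$\sum_py^pv_p(t)=\sum_kM_k(t)\,y^{q-k}(1+y)^{m+2k-1}, \tag{11}$$
where the term $k=0$ is omitted if $m=0$.

Now apply Lemma 3. If $m>0$ and $q\le p\le q+m-1$, then
$$v_p(t)=\binom{m-1}{p-q}M_0(t)+O(e^{-\varepsilon t})$$
for some $\varepsilon>0$. This is asymptotic to a positive multiple of $t^{-m/2}$, so $\alpha_p(Y)=m$. In all other cases $v_p$ decays exponentially, so $\alpha_p(Y)=\infty^+$. ∎

**Vanishing in (c).** By (b), the torsion is defined. Setting $y=-1$ in (11) gives
$$\sum_p(-1)^pv_p(t)=\begin{cases}(-1)^qM_0(t),&m=1,\\0,&m\ne1.\end{cases} \tag{12}$$
Hence $\rho^{(2)}(Y)=0$ if $m\ne1$. ∎

## 5. Nonvanishing of the torsion

Let $m=1$. Positivity of $M_0$ does not determine the sign of $\operatorname{Reg}(M_0)$, because $\int M_0\,dt/t$ diverges at $0$. The sign comes from the monotonicity of
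$$\Phi(t)=t^{1/2}M_0(t).$$

Let $\alpha_{\mathfrak a}$ denote the component in $\mathfrak a$ of a root $\alpha$. Define
$$V=\nabla^2_{\mathfrak a}\log j=\sum_{\alpha\in R^+}|\alpha_{\mathfrak a}|^2\Big(\frac1{\alpha^2}-\frac1{4\sinh^2(\alpha/2)}\Big).$$
Each bracket is bounded and positive, with value $1/12$ at $\alpha=0$. The roots span $\mathfrak h$, so some $\alpha_{\mathfrak a}$ is nonzero. Hence $V>0$ everywhere.

**Lemma 4.** *The function $\Phi$ extends smoothly to $t=0$, and for $t>0$*
$$\Phi'(t)=-t^{1/2}\int_{\mathfrak t}V\,d\mu_t<0 .$$

*Proof.* Put $c_1=c(4\pi)^{-\ell/2}$ and $\gamma_t(H)=t^{-N-r/2}e^{-|H|^2/4t}$. Then
$$\Phi(t)=c_1e^{-t|\rho|^2}\int_{\mathfrak t}\gamma_t\,j\,\varpi^2\,dH=c_1e^{-t|\rho|^2}\int_{\mathfrak t}e^{-|W|^2/4}\,j(\sqrt t\,W)\,\varpi(W)^2\,dW .$$
Since $j$ is even and entire of exponential type, the last expression is an entire function of $t$.

The polynomial $\varpi^2$ is homogeneous of degree $2N$, so Euler's identity gives
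$$\operatorname{div}_{\mathfrak t}(\varpi^2\nabla_{\mathfrak t}\gamma_t)=\Big(\frac{|H|^2}{4t^2}-\frac{r+2N}{2t}\Big)\varpi^2\gamma_t=\varpi^2\,\partial_t\gamma_t .$$
Differentiate the first expression for $\Phi$ and integrate by parts twice. All functions are smooth and $\gamma_t$ is Gaussian, so there are no boundary terms:
$$\Phi'(t)=c_1e^{-t|\rho|^2}\int_{\mathfrak t}\gamma_t\,\Big[\operatorname{div}_{\mathfrak t}(\varpi^2\nabla_{\mathfrak t}j)-|\rho|^2\varpi^2j\Big]\,dH. \tag{13}$$

On the larger space $\mathfrak h=\mathfrak t\oplus\mathfrak a$, equations (3) give
$$\operatorname{div}_{\mathfrak h}(\varpi^2\nabla_{\mathfrak h}j)=\operatorname{div}_{\mathfrak h}(\varpi\nabla_{\mathfrak h}D-D\nabla_{\mathfrak h}\varpi)=|\rho|^2\varpi^2j .$$
So the bracket in (13) equals $-\operatorname{div}_{\mathfrak a}(\varpi^2\nabla_{\mathfrak a}j)$.

Since $j\circ\theta=j$, the function $j$ is even in the $\mathfrak a$-variable, and $\nabla_{\mathfrak a}j=0$ along $\mathfrak t$. Therefore, along $\mathfrak t$,
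$$\operatorname{div}_{\mathfrak a}(\varpi^2\nabla_{\mathfrak a}j)=\varpi^2\,\nabla^2_{\mathfrak a}j=\varpi^2j\,\nabla_{\mathfrak a}^2\log j=\varpi D\,V .$$
Substituting this into (13) proves the lemma. ∎

**End of the proof of (c).** For $\operatorname{Re}s>\frac12$,
$$\int_0^1M_0(t)\,t^{s-1}dt=\frac{\Phi(0)}{s-\frac12}+\int_0^1\big(\Phi(t)-\Phi(0)\big)\,t^{s-3/2}dt .$$
The right side is holomorphic near $s=0$. Since $1/\Gamma(s)=s+O(s^2)$ and $\int_1^\infty t^{-3/2}dt=2$, we obtain
$$\operatorname{Reg}(M_0)=\int_0^\infty\big(\Phi(t)-\Phi(0)\big)\,t^{-3/2}dt=2\int_0^\infty\Phi'(t)\,t^{-1/2}dt .$$
The integration by parts is valid because $\Phi$ is bounded and is smooth at $0$. By (12) and Lemma 4,
$$\boxed{\ \rho^{(2)}(Y)=(-1)^{\frac{n-1}2}\operatorname{vol}(Y)\int_0^\infty\!\!\int_{\mathfrak t}V\,d\mu_t\,dt .\ }$$
The double integral is strictly positive. This completes the proof of the Theorem. ∎

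## 6. Two examples

These examples are not needed for the proof. In both, $\mathfrak t$ is a line with orthonormal coordinate $x$, and $|\rho|=1$.

For hyperbolic $3$-space of curvature $-1$, we have $c=2\pi$ and $\varpi D=x^2(2\cosh x-2)$. Then
$$\Phi(t)=(4\pi)^{-3/2}\Big(4+2\,\frac{1-e^{-t}}t\Big),\qquad\rho^{(2)}(Y)=-\frac{\operatorname{vol}(Y)}{6\pi},$$
which is the known value.

For $SL_3(\mathbb R)/SO(3)$, with $B$ twice the trace form, we have $c=8\pi$ and $\varpi D=\frac12x^3(\sinh x-2\sinh\frac x2)$. Then
$$\Phi(t)=\frac1{4\pi^{5/2}}\Big(1-\frac{e^{-3t/4}}4+\frac32\cdot\frac{1-e^{-3t/4}}t\Big),\qquad\rho^{(2)}(Y)=\frac{\sqrt3\,\operatorname{vol}(Y)}{16\pi^2}.$$
The general Plancherel formulas in [O, §5], with $c_X=1/(4\pi^3)$ from Lemma 5.1 there, give the same function $\Phi$. The constant printed in Proposition 1.4 of the preprint version of [O] is different; this does not affect the Theorem.
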